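# Light Dark Matter near threshold: limits from invisible $B^*$ and radiative $B$ decays

Claude

*Autonomous unpublished manuscript*

**Abstract.** Most couplings of Dark Matter to the vector, axial and tensor $b\to s$ currents have had no limit from meson decays once $B\to K^{(*)}\chi\bar\chi$ closes, at $m_\chi=2.39$ (2.19) GeV. We show that the LEP search for $b$ hadrons with large missing energy reaches beyond these masses. It gives the first limits on invisible decays of vector beauty mesons, ${\cal B}(B_s^*\to\not\!\!E)<7.5\times10^{-4}$ and ${\cal B}(B^{*0}\to\not\!\!E)<1.9\times10^{-4}$. Combining them with the soft-photon decay $B_s\to\gamma\not\!\!E$ and lattice form factors, we constrain Dark Matter of spin 0, 1/2 and 1 up to $m_\chi=2.7$ GeV. For hard photons we derive an inequality valid for any dark sector coupled to quark bilinears. It implies ${\cal B}(B_{d,s}\to\gamma\not\!\!E)\lesssim3\times10^{-7}$ at missing mass squared below 15 GeV$^2$, about fifty times less than the direct $B_d$ limit.

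## I. INTRODUCTION

Dark Matter (DM) is known only through its gravity, and its mass may well lie below a few GeV. Nuclear recoil experiments are least sensitive there. Flavor-changing decays of heavy mesons offer another route, since a pair of DM particles would appear in them as missing energy $\not\!\!E$ [1].

Badin and Petrov [2] studied $B_q(D^0)\to\not\!\!E$ and $B_q(D^0)\to\gamma\not\!\!E$ for DM of spin 0, 1/2 and 1. They constrained the Wilson coefficients for $m_\chi\le0.4M_B$, and warned that their radiative form factors become unreliable above $m_\chi\simeq2$ GeV. Later work enlarged the operator basis and showed that $B\to K^{(*)}\not\!\!E$ and $B\to\pi(\rho)\not\!\!E$ give stronger constraints on most operators while they are open [3–5].

The present direct limits are ${\cal B}(B_d\to\not\!\!E)<2.4\times10^{-5}$ [6] and ${\cal B}(B_d\to\gamma\not\!\!E)<1.6\times10^{-5}$ [7]. Alonso-Álvarez and Escudero Abenza [8] obtained a limit on $B_s\to\not\!\!E$ by recasting an ALEPH search [9].

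These results leave a gap. The decay $B\to K\chi\bar\chi$ closes at $m_\chi=2.39$ GeV. The decay $B\to K^*\chi\bar\chi$, which tests the axial current, closes at 2.19 GeV. The mode $B_s\to\not\!\!E$ stays open, but it produces only dark states of total spin zero. It is blind to the vector and tensor quark currents, and to every conserved dark current.

In this paper we fill the gap for these operators with two processes that produce spin-one dark states. The first is $B_s\to\gamma\not\!\!E$ with a soft photon. The second is $B_s^*\to\not\!\!E$, which is useful because the $B_s^*$ is only about 0.1 keV wide and is the parent of most $B_s$ mesons at LEP. Both would have been counted by ALEPH. We also show that at low missing mass the radiative decay is bounded by the hadronic ones, whatever the dark sector.

Several earlier ideas enter our argument. Kamenik and Smith [3] observed that radiative modes can compete with hadronic ones only at large invisible mass. Grossman, Ligeti and Nardi [10] noted that LEP data constrain $B\to\gamma\nu\bar\nu$. The absence of helicity suppression in $B^*$ decays was exploited for charged leptons in Ref. [11]. Describing a dark sector by its two-point functions is also standard [12]. To our knowledge, no limit on $B^*\to\not\!\!E$, and no decay constraint on these operators in the gap, has been given before.

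## II. FORMALISM AND THE STANDARD MODEL BACKGROUND

### A. Decay rates

We work to first order in
$$
{\cal H}_{\rm eff}=\sum_\Gamma(\bar q\,\Gamma\, b)\,O_\Gamma+{\rm h.c.},\qquad \Gamma=1,\ \gamma_5,\ \gamma_\mu,\ \gamma_\mu\gamma_5,\ \sigma_{\mu\nu},\tag{1}
$$
where $q=d,s$. The $O_\Gamma$ are local operators of a dark sector that has no electromagnetic couplings. They include the Wilson coefficients.

Let $Q$ be the missing momentum and $s=Q^2$. In the rest frame of $Q$, the dark operators split into rotational scalars and three-vectors. The scalars create spin-zero states. These cannot appear in $B\to\gamma\not\!\!E$ or $B^*\to\not\!\!E$, and they add non-negative terms to all other rates.

The three-vectors $O_V,O_A,O_T,O_{T5}$ are defined as the operators multiplying
$$
\bar q\gamma^ib,\qquad \bar q\gamma^i\gamma_5b,\qquad \bar q\,i\sigma^{i\nu}Q_\nu b/\sqrt s,\qquad \bar q\,i\sigma^{i\nu}Q_\nu\gamma_5b/\sqrt s .
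$$
For any linear combination $O$ of them we define
$$
\|O\|^2=\frac1{3s}\sum_{i=1}^3\sum_X(2\pi)^4\delta^4(Q-p_X)\,|\langle X|O^i|0\rangle|^2 .\tag{2}
$$
This is a seminorm at each $s$. Rotational invariance makes the corresponding sum with two free indices equal to $s\|O\|^2\delta^{ij}$.

Consider a meson of mass $M$ decaying to dark states and one visible particle of mass $m$ and momentum $\mathbf k$. The phase space of the visible particle is $|\mathbf k|\,ds/(8\pi^2M)$. Each polarization component $i$ therefore contributes
$$
\frac{d\Gamma_i}{ds}=\frac{s\,|\mathbf k|\,h_i^2}{16\pi^2M^2}\,\Big\|O+\frac{\tau_i}{\sqrt s}\,O'\Big\|^2 .\tag{3}
$$
The factors follow from the usual definitions of the form factors [13–15]. With $\lambda=4M^2\mathbf k^2$ and $E$ the photon energy, they are:

| Final state | $(O,O')$ | $h_i$ | $\tau_i$ |
|---|---|---|---|
| photon, $V$ | $(O_V,O_T)$ | $\sqrt2\,eEF_V$ | $MF_{TV}/F_V$ |
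| photon, $A$ | $(O_A,O_{T5})$ | $\sqrt2\,eEF_A$ | $MF_{TA}/F_A$ |
| pseudoscalar, $P$ | $(O_V,O_T)$ | $\sqrt{\lambda/s}\,f_+$ | $sf_T/[(M+m)f_+]$ |
| vector, $\perp$ | $(O_V,O_T)$ | $\sqrt{2\lambda}\,V/(M+m)$ | $(M+m)T_1/V$ |
| vector, $\parallel$ | $(O_A,O_{T5})$ | $\sqrt2\,(M+m)A_1$ | $(M-m)T_2/A_1$ |
| vector, $0$ | $(O_A,O_{T5})$ | $8MmA_{12}/\sqrt s$ | $sT_{23}/[2(M+m)A_{12}]$ |

The helicity $\pm1$ amplitudes are the sum and difference of the two transverse components. Their interference cancels in the helicity sum.

It is convenient to write
$$
w_V(s)=\|O_V+\tau_VO_T/\sqrt s\|^2,\qquad w_A(s)=\|O_A+\tau_AO_{T5}/\sqrt s\|^2 .
$$
Since $s=M^2-2ME$, Eq. (3) gives
$$
\frac{d\Gamma}{dE}(B_q\to\gamma\not\!\!E)=\frac{\alpha}{\pi M}\,E^3s\,\big(F_V^2w_V+F_A^2w_A\big).\tag{4}
$$

For the vector meson, of mass $M_*$, we have $\langle0|\bar q\gamma^\mu b|\bar B_q^*\rangle=f_*M_*\eta^\mu$. The tensor current has the same form with $f_*^T$ in place of $f_*$, and the other two currents do not contribute. The ratio $f_*^T/f_*$ equals $\tau_V/M_*$ at $s=M_*^2$, because the $B_q^*$ pole dominates both $F_V$ and $F_{TV}$ there. Hence
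$$
\Gamma(B_q^*\to\not\!\!E)=\tfrac12f_*^2M_*^3\,w_V(M_*^2).\tag{5}
$$

### B. Form factors and the $B_s^*$ width

For $m_\chi\ge2.2$ GeV the photon in $B_s\to\gamma\chi\bar\chi$ has $E<0.88$ GeV. Lattice QCD provides the form factors for $0.27\le E\le1.07$ GeV [13]. We represent those results by
$$
F_V=\frac{R}{E+\Delta},\quad F_A=\frac{0.275\ {\rm GeV}}{E+0.68\ {\rm GeV}},\quad F_{TV}=0.93F_V,\quad F_{TA}=1.45F_A ,\tag{6}
$$
with $R=0.35$ GeV. Here $\Delta=(M_*^2-M^2)/2M=48.7$ MeV, for $M=5.367$ GeV and $M_*-M=48.5$ MeV.

The form of $F_V$ is that of the $B_s^*$ pole [16], which controls the continuation to smaller $E$. We assign 10% to $R$ and 20% to $F_A$, whose continuation is less certain.

Write the $B_s^*B_s\gamma$ vertex as $eg\,\epsilon_{\mu\nu\rho\sigma}\epsilon^{*\mu}\eta^\nu p^\rho k^\sigma$. The pole term is $F_V/M=gf_*M_*/(M_*^2-s)$, so $R=gf_*M_*/2$. With $f_*=0.22$ GeV [17] this gives $g=0.59$ GeV$^{-1}$. The $B_s^*$ has no strong decays, and its width is
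$$
\Gamma_*=\frac\alpha3\,g^2\Big(\frac{M_*^2-M^2}{2M_*}\Big)^3\simeq0.095\ {\rm keV}.\tag{7}
$$

### C. Neutrino background

Three neutrino flavors give $w_V=w_A=c_\nu^2/\pi$, where
$$
c_\nu=\frac{G_F\alpha|V_{tb}V_{ts}|X(x_t)}{2\sqrt2\,\pi\sin^2\theta_W}\simeq2.7\times10^{-9}\ {\rm GeV}^{-2}.
$$
Equations (4)–(7) then yield ${\cal B}(B_s^*\to\nu\bar\nu)\approx10^{-10}$ and ${\cal B}(B_s\to\gamma\nu\bar\nu)\approx10^{-8}$. The invisible branching ratio of the $B_s$ itself is below $10^{-14}$ [18]. All three are far below the LEP sensitivity.

## III. CONSTRAINTS ON A GENERIC DARK SECTOR

### A. Invisible $B^*$ decays at LEP

ALEPH tagged a $b$ quark in one hemisphere of a $Z$ decay and required more than $E_c=35$ GeV of missing energy in the other [9]. The recast of Ref. [8] gives, at 90% C.L.,
$$
{\cal B}(B_s\to\not\!\!E)<5.6\times10^{-4},\qquad {\cal B}(B_d\to\not\!\!E)<1.4\times10^{-4}.\tag{8}
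$$
It uses a beam energy $E_b=45.6$ GeV and a Gaussian missing-energy resolution $\sigma=2.8$ GeV. It finds that a fraction $P_0=0.45$ of invisible decays pass the cut.

The remaining selection efficiency is taken in Ref. [8] to be 8%, independent of the decay mode. The reason is that it is set mostly by the tag hemisphere: ALEPH finds 8.1% for $B\to\tau\nu$ and 8.8% for $b\to s\nu\bar\nu$. We make the same assumption.

By spin counting, three quarters of the $B_q$ mesons come from $B_q^*\to B_q\gamma$. The flavor-averaged measurements are $0.760\pm0.036\pm0.083$ and $0.72\pm0.03\pm0.06$ [19]. The $B^*$ energy spectrum agrees with the average $b$ fragmentation spectrum [19].

An invisible $B_q^*$ decay removes all the energy that the $B_q$ would have carried, and that of the transition photon as well. Its acceptance is therefore at least $P_0$. Dividing Eq. (8) by $3/4$, we obtain
$$
\boxed{{\cal B}(B_s^*\to\not\!\!E)<7.5\times10^{-4},\qquad {\cal B}(B^{*0}\to\not\!\!E)<1.9\times10^{-4}.}\tag{9}
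$$
These limits need no form factor and no model of the dark sector.

### B. Soft photons

A photon lowers the missing energy, and the loss of acceptance depends on the $b$ fragmentation function. We can bound this loss without knowing that function.

Any $B_s$ with an appreciable chance of passing the cut has velocity above 0.97, which we set to one. The decay is isotropic. The photon thus takes a fraction $y$ of the meson energy $E_B$ that is uniform on $[0,2E/M]$ and independent of $E_B$.

Let $\Phi$ be the normal distribution function, and put $u=(E_B-E_c)/\sigma$ and $d=yE_b/\sigma$. Since $E_B\le E_b$, the event passes with probability at least $\Phi(u-d)$. About $u$ we use only $\langle\Phi(u)\rangle=P_0$.

As a function of $\Phi(u)$, the quantity $\Phi(u-d)$ has derivative $e^{ud-d^2/2}$. This increases with $u$, so the function is convex. Jensen's inequality gives
$$
\langle\Phi(u-d)\rangle\ge\Phi(-u_0-d),\qquad u_0=-\Phi^{-1}(P_0)=0.126 .
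$$

We next average over $0\le d\le D$, where $D=2EE_b/M\sigma$. The right side becomes $[G(u_0)-G(u_0+D)]/D$, where
$$
G(u)=\int_u^\infty\Phi(-t)\,dt,\qquad G(u_0)=0.339 .
$$
The function $G$ is log-concave, being an iterated tail integral of a Gaussian. Hence $G(u_0+D)\le G(u_0)\,e^{-DP_0/G(u_0)}$. The acceptance relative to a fully invisible decay is therefore at least
$$
A(E)=\frac{E_0}{E}\big(1-e^{-E/E_0}\big),\qquad E_0=\frac{M\sigma\,G(u_0)}{2E_bP_0}=0.124\ {\rm GeV}.\tag{10}
$$

The three decay channels populate the same signal region, so their yields add. With the lifetime $\tau_{B_s}=1.52$ ps, Eqs. (4), (5) and (8) give our main constraint,
$$
\boxed{{\cal B}(B_s\to\not\!\!E)+\kappa_*\,w_V(M_*^2)+\kappa_\gamma\!\int\! dE\,A(E)\,E^3s\,(F_V^2w_V+F_A^2w_A)<5.6\times10^{-4},}\tag{11}
$$
$$
\kappa_*=\frac{3f_*^2M_*^3}{8\Gamma_*}=3.05\times10^7\ {\rm GeV}^4,\qquad \kappa_\gamma=\frac{\alpha\,\tau_{B_s}}{\pi M}=1.0\times10^9\ {\rm GeV}^{-2}.
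$$
We neglect the $B_s$ width difference, which changes the radiative term by at most 7%. Every term in Eq. (11) is non-negative. The bound holds for any spin, multiplicity and self-interaction of the dark states, provided they escape the detector.

For a DM pair with velocity $\beta=(1-4m_\chi^2/s)^{1/2}$, the functions $w_{V,A}$ are built from the threshold factors $\beta^{2L+1}$. We therefore define
$$
N_L^V=\kappa_*\beta_*^{2L+1}+\kappa_\gamma\!\int_0^{E_m}\!\!dE\,AE^3sF_V^2\beta^{2L+1},\qquad N_L^A=\kappa_\gamma\!\int_0^{E_m}\!\!dE\,AE^3sF_A^2\beta^{2L+1},\tag{12}
$$
where $\beta_*=\beta(M_*^2)$ and $E_m=(M^2-4m_\chi^2)/2M$. The integrals are absent when $E_m<0$.

The substitution $E=E_m(1-t^2)$ makes the integrands smooth and even in $t$. Table I follows from the four positive nodes of the eight-point Gauss rule.

**TABLE I.** The functions of Eq. (12), in GeV$^4$. A dot marks masses at which $B\to K\not\!\!E$ is still open, and a dash marks a closed channel.

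| $m_\chi$ (GeV) | 2.2 | 2.3 | 2.4 | 2.5 | 2.6 | 2.7 |
|---|---|---|---|---|---|---|
| $N_0^V$ | · | · | $4.4\times10^7$ | $2.4\times10^7$ | $1.0\times10^7$ | $2.3\times10^6$ |
| $N_1^V$ | · | · | $6.1\times10^6$ | $2.5\times10^6$ | $7.1\times10^5$ | $1.3\times10^4$ |
| $N_2^V$ | · | · | $1.0\times10^6$ | $3.1\times10^5$ | $5.3\times10^4$ | $75$ |
| $B_s^*$ share of $N_0^V$ | · | · | 32% | 49% | 83% | 100% |
| $N_0^A$ | $9.2\times10^6$ | $5.2\times10^6$ | $2.3\times10^6$ | $6.2\times10^5$ | $4.0\times10^4$ | – |
| $N_1^A$ | $1.4\times10^6$ | $6.0\times10^5$ | $1.9\times10^5$ | $3.0\times10^4$ | $7.8\times10^2$ | – |
| $N_2^A$ | $2.7\times10^5$ | $8.8\times10^4$ | $1.9\times10^4$ | $1.9\times10^3$ | $20$ | – |

The width $\Gamma_*$ has not been measured, but the two channels depend on it in opposite ways. At fixed $f_*$, the terms of $N_L^V$ are $a/R^2$ and $bR^2$, with $a$ and $b$ independent of $R$. Thus
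$$
N_L^V\ge2\sqrt{ab}\qquad\text{for every }R .\tag{13}
$$
For $L=0$ this minimum is $4.1\times10^7$, $2.4\times10^7$ and $7.6\times10^6$ GeV$^4$ at $m_\chi=2.4$, 2.5 and 2.6 GeV. Given the pole form of $F_V$, no value of $\Gamma_*$ weakens the $S$-wave limits on the couplings at these masses by more than 16%.

For $b\to d$ transitions we use only the $B^{*0}$ decay. With $f_*=0.18$ GeV [17] and $M_*=5.325$ GeV, Eqs. (5) and (9) give
$$
w_V(M_{B^*}^2)<1.5\times10^{-11}\ {\rm GeV}^{-4}\times\frac{\Gamma(B^{*0})}{0.2\ {\rm keV}} .\tag{14}
$$
This extends the reach from the $B\to\pi$ endpoint, $m_\chi=2.57$ GeV, to 2.66 GeV.

### C. Hard photons

Below the vector-meson endpoint, the hadronic modes limit the radiative one. A comparison of one operator at a time does not establish this, because tensor and vector couplings can cancel in a hadronic amplitude. We allow for all such cancellations. Define
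$$
\theta=\frac{\tau_\perp-\tau_V}{\tau_\perp-\tau_P},\qquad \theta'=\frac{\tau_\parallel-\tau_A}{\tau_\parallel-\tau_0}.
$$
Then $\tau_V=(1-\theta)\tau_\perp+\theta\tau_P$ and $\tau_A=(1-\theta')\tau_\parallel+\theta'\tau_0$. Each operator combination seen by the photon is thus a linear combination of two that are seen by hadrons.

Let $r_i$ be the ratio of $|\mathbf k|h^2/M^2$ for the photon to the same quantity for the hadronic component $i$ with the same $(O,O')$. Write $\Gamma_i$ for $d\Gamma_i/ds$. The triangle inequality for the norm (2) gives
$$
\sqrt{\Gamma_{\gamma V}}\le|1-\theta|\sqrt{r_\perp\Gamma_\perp}+|\theta|\sqrt{r_P\Gamma_P},\qquad
\sqrt{\Gamma_{\gamma A}}\le|1-\theta'|\sqrt{r_\parallel\Gamma_\parallel}+|\theta'|\sqrt{r_0\Gamma_0}.
$$
We apply the Cauchy–Schwarz inequality to the second relation and add the squares. With $\Gamma_{\rm vec}=\Gamma_\perp+\Gamma_\parallel+\Gamma_0$, this yields
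$$
\sqrt{\Gamma_\gamma}\le\sqrt{K\,\Gamma_{\rm vec}}+\sqrt{K_P\,\Gamma_P},\tag{15}
$$
$$
K=\max\big\{(1-\theta)^2r_\perp,\ (1-\theta')^2r_\parallel+\theta'^2r_0\big\},\qquad K_P=\theta^2r_P .
$$

Spin-zero dark states only increase the right side. By Minkowski's inequality, Eq. (15) also holds for rates integrated over any range of $s$, with $K$ and $K_P$ replaced by their maxima.

Neither constant can be lowered. For a single spin-one dark particle, the four couplings are free complex numbers. They can be chosen to give equality with either $\Gamma_P=0$ or $\Gamma_{\rm vec}=0$.

Table II uses Eq. (6), the $B\to K^*$ and $B\to\rho$ form factors of Ref. [14], and $f_T\simeq f_+$ [15]. Throughout this range $|\theta|<0.08$ and $K_P<2\times10^{-5}$. The rise of $K$ reflects the relation $\tau_\parallel=\tau_0$ at zero recoil [20], near which one cancellation can suppress both axial amplitudes.

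**TABLE II.** Inputs to Eq. (15). The $r_i$ and $K$ are in units of $10^{-3}$, $s$ is in GeV$^2$, and the $\tau_i$ are in GeV.

| | $s$ | $r_\perp$ | $r_\parallel$ | $r_0$ | $\tau_\parallel$ | $\tau_0$ | $K$ |
|---|---|---|---|---|---|---|---|
| $b\to s$ | 0 | 4.0 | 1.33 | 0 | 4.61 | 0 | 3.8 |
| | 5 | 3.6 | 1.00 | 0.35 | 4.57 | 1.02 | 3.9 |
| | 10 | 3.3 | 0.70 | 0.54 | 4.54 | 2.10 | 4.7 |
| | 15 | 4.1 | 0.45 | 0.61 | 4.52 | 3.31 | 10.6 |
| $b\to d$ | 0 | 5.1 | 1.78 | 0 | 4.68 | 0 | 4.8 |
| | 5 | 4.4 | 1.33 | 0.38 | 4.64 | 1.04 | 4.8 |
| | 10 | 3.9 | 0.93 | 0.60 | 4.63 | 2.12 | 5.4 |
| | 15 | 4.0 | 0.61 | 0.67 | 4.65 | 3.31 | 9.8 |

Belle's limits on the $K^*$, $\rho$ and $\pi$ modes are $2.7\times10^{-5}$, $2.8\times10^{-5}$ and $0.8\times10^{-5}$ [21]. For the $K$ mode we take $3.2\times10^{-5}$, from the Belle II measurement [22]. Including the lifetime ratio 0.93 of the neutral mesons to the $B^+$, we find
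$$
{\cal B}(B_{d,s}\to\gamma\not\!\!E;\ s<15\ {\rm GeV}^2)\lesssim3\times10^{-7}.\tag{16}
$$
For the $B_d$ this range corresponds to $E>1.2$ GeV.

Equation (15) is exact at the order considered, but the number in Eq. (16) is an estimate. It extrapolates Eq. (6) beyond the lattice range and uses the same functions for $B_d$, for which we allow a factor of two. The hadronic limits also assume particular signal shapes. If a given dark sector has a fraction $\epsilon$ of the assumed efficiency, the bound grows by $1/\epsilon$.

## IV. SCALAR DARK MATTER PRODUCTION

We now apply Eq. (11) to the operators of Ref. [2]. For any two-particle state, Eq. (2) becomes
$$
\|O\|^2=\frac{S\beta}{24\pi s}\sum_{i,\,\rm spins}|\langle\chi\bar\chi|O^i|0\rangle|^2,\tag{17}
$$
where $S=1/2$ for identical particles and $S=1$ otherwise.

For a complex scalar, the operators that create spin-one pairs are
$$
{\cal H}=\bar s\gamma^\mu(c_V+c_A\gamma_5)b\ \,i(\chi^*\partial_\mu\chi-\chi\,\partial_\mu\chi^*)+{\rm h.c.}
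$$
In the notation of Ref. [2], $|c_{V,A}|=|C_3\pm C_4|/2\Lambda^2$. The dark matrix element is the difference of the two momenta, of length $\sqrt s\,\beta$. Hence $w_{V,A}=|c_{V,A}|^2\beta^3/24\pi$, and
$$
|c_V|^2N_1^V+|c_A|^2N_1^A<24\pi\times5.6\times10^{-4}.\tag{18}
$$
The dark current is conserved, so neither coupling contributes to $B_s\to\not\!\!E$. The resulting limits are listed in Table III.

For $F_V=F_A$, the radiative rate is proportional to $|C_3|^2+|C_4|^2$. This replaces the product $C_3C_4$ printed in Ref. [2].

## V. FERMIONIC DARK MATTER PRODUCTION

### A. Dirac fermions

The relevant operators are
$$
\begin{aligned}
{\cal H}={}&\bar s\gamma^\mu b\ \bar\chi\gamma_\mu(c_{VV}+c_{VA}\gamma_5)\chi+\bar s\gamma^\mu\gamma_5b\ \bar\chi\gamma_\mu(c_{AV}+c_{AA}\gamma_5)\chi\\
&+\bar s\sigma^{\mu\nu}b\ \bar\chi\sigma_{\mu\nu}(c_T+c_{T5}\gamma_5)\chi+{\rm h.c.}
\end{aligned}
$$
Of these, only $c_{AA}$ contributes to $B_s\to\not\!\!E$. We decompose the tensor term using
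$$
\sigma^{\mu\nu}\otimes\sigma_{\mu\nu}=-2(\sigma^{0i}\otimes\sigma^{0i}+\sigma^{0i}\gamma_5\otimes\sigma^{0i}\gamma_5).
$$

The spin sums in Eq. (17) are
$$
\gamma^i:\ 2s(3-\beta^2),\qquad \gamma^i\gamma_5:\ 4s\beta^2,\qquad \sigma^{0i}:\ 2s(3-2\beta^2),\qquad \sigma^{0i}\gamma_5:\ 2s\beta^2 .
$$
Only $\gamma^i$ and $\sigma^{0i}$ create states with the same $J^{PC}$. Their cross term has magnitude $6s\sqrt{1-\beta^2}$. Put $t=2\tau_Vc_T/\sqrt s$ and $t_5=2\tau_Vc_{T5}/\sqrt s$, absorbing a convention-dependent phase. Then
$$
w_V=\frac\beta{12\pi}\Big[(3-\beta^2)|c_{VV}|^2+(3-2\beta^2)|t|^2+6\sqrt{1-\beta^2}\,{\rm Re}(c_{VV}t^*)+2\beta^2|c_{VA}|^2+\beta^2|t_5|^2\Big].\tag{19}
$$
The function $w_A$ follows from the replacements $c_{VV}\to c_{AV}$, $c_{VA}\to c_{AA}$, $\tau_V\to\tau_A$ and $c_T\leftrightarrow c_{T5}$.

By Eq. (6), $4\tau_V^2/s\ge3.4$ and $4\tau_A^2/s\ge8.4$ wherever they are needed. For a single coupling $c$, Eq. (11) then implies $|c|^2n<12\pi\times5.6\times10^{-4}$, with
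$$
\begin{aligned}
&n_{VV}=3N_0^V-N_1^V,\qquad n_{AV}=3N_0^A-N_1^A,\qquad n_{VA}=2N_1^V,\\
&n_T=3.4\,(3N_0^V-2N_1^V),\qquad n_{T5}=3.4\,N_1^V+8.4\,(3N_0^A-2N_1^A).
\end{aligned}\tag{20}
$$

Interference can weaken these limits but cannot remove them. The quadratic form in $(c_{VV},t)$ in Eq. (19) has determinant
$$
(3-\beta^2)(3-2\beta^2)-9(1-\beta^2)=2\beta^4 .
$$
Minimizing over either variable therefore gives
$$
w_V\ge\frac{\beta^5}{18\pi}\max(|c_{VV}|^2,|t|^2),
$$
and the same argument applies to $w_A$. All six couplings are thus bounded for $m_\chi<M/2$, with the others left arbitrary. For example, $|c_{VV}|<1.8$, 3.2 and $7.7\times10^{-4}$ GeV$^{-2}$ at $m_\chi=2.4$, 2.5 and 2.6 GeV, whatever the other coefficients.

### B. Majorana fermions

The vector and tensor bilinears vanish for a Majorana field. If the axial current is normalized as $\tfrac12\bar\chi\gamma_\mu\gamma_5\chi$, the amplitude equals the Dirac one and $S=1/2$. Hence $w_V=|c_{VA}|^2\beta^3/12\pi$ and $n_{VA}=N_1^V$.

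## VI. VECTOR DARK MATTER PRODUCTION

For a real vector field, consider
$$
{\cal H}=\bar s\gamma_\mu b\,\big(c_V\,\chi^{\mu\nu}\chi_\nu+\tilde c_V\,\tilde\chi^{\mu\nu}\chi_\nu\big)+{\rm h.c.}
$$
These are the combinations of the operators $O_3$–$O_6$ of Ref. [2] that do not contribute to $B_s\to\not\!\!E$. Up to phases, their spatial matrix elements are
$$
\epsilon_1^i\,(Q\cdot\epsilon_2)+\epsilon_2^i\,(Q\cdot\epsilon_1)\qquad\text{and}\qquad \epsilon^{i\nu\alpha\beta}(k_1-k_2)_\alpha\,\epsilon_{1\beta}\,\epsilon_{2\nu}.
$$

Both vanish unless one particle is longitudinal and the other transverse. In each of those four states, their magnitudes are $s\beta/2m_\chi$ and $s\beta^2/2m_\chi$. The two operators have opposite parity and do not interfere. Equation (17) gives
$$
w_V=\frac{\beta^3|c_V|^2+\beta^5|\tilde c_V|^2}{12\pi(1-\beta^2)} .\tag{21}
$$
Expanding the denominator and dropping positive terms, we obtain
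$$
|c_V|^2(N_1^V+N_2^V)+|\tilde c_V|^2N_2^V<12\pi\times5.6\times10^{-4}.\tag{22}
$$

**TABLE III.** Upper limits on the $b\to s$ couplings, in units of $10^{-5}$ GeV$^{-2}$, for central hadronic inputs. Dots and dashes are as in Table I. The rows $c_{VV}$, $c_{AV}$, $c_T$ and $c_{T5}$ assume no vector–tensor interference. The other rows hold with all operators present.

| $m_\chi$ (GeV) | 2.2 | 2.3 | 2.4 | 2.5 | 2.6 | 2.7 |
|---|---|---|---|---|---|---|
| scalar, $c_V$ | · | · | 8.3 | 13 | 24 | 180 |
| scalar, $c_A$ | 17 | 26 | 48 | 120 | 740 | – |
| Dirac, $c_{VV}$ | · | · | 1.3 | 1.7 | 2.7 | 5.5 |
| Dirac, $c_{VA}$ | · | · | 4.2 | 6.5 | 12 | 89 |
| Dirac, $c_{AV}$ | 2.8 | 3.8 | 5.6 | 11 | 42 | – |
| Dirac, $c_T$ | · | · | 0.72 | 0.96 | 1.5 | 3.0 |
| Dirac, $c_{T5}$ | · | · | 1.7 | 3.0 | 7.9 | 69 |
| Majorana, $c_{VA}$ | · | · | 5.9 | 9.2 | 17 | 130 |
| vector, $c_V$ | · | · | 5.5 | 8.7 | 17 | 130 |
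| vector, $\tilde c_V$ | · | · | 14 | 26 | 63 | 1700 |

The assigned uncertainties move the entries by about 15% for the vector quark current and by about 20% for the axial and tensor ones. The weakest entries correspond to scales near 10 GeV, where the contact approximation is marginal. For a light mediator one should use Eq. (11) directly.

For $b\to d$ at $m_\chi=2.6$ GeV and $\Gamma(B^{*0})=0.2$ keV, Eq. (14) gives $|c_{VV}|<3.0\times10^{-5}$ GeV$^{-2}$ for a Dirac fermion and $|c_V|<3.4\times10^{-4}$ GeV$^{-2}$ for a scalar.

## VII. CONCLUSIONS

The ALEPH missing-energy search limits the invisible decays of the $B_s^*$ and $B^{*0}$. Together with soft-photon $B_s$ decays, it constrains the ten $b\to s$ couplings of Table III at masses where earlier decay analyses gave no limit. The mass reach grows from 2.39 to 2.71 GeV for the vector and tensor currents, and from 2.19 to 2.68 GeV for the axial current. For a Dirac fermion with vector couplings, the excluded scale $|c_{VV}|^{-1/2}$ runs from 280 GeV at $m_\chi=2.4$ GeV to 135 GeV at 2.7 GeV.

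For hard photons, Eq. (15) leaves little room for a signal. A $B_d\to\gamma\not\!\!E$ signal with $E>1.2$ GeV near the present direct limit could not come from Eq. (1) for any DM spin, unless the hadronic searches were nearly blind to its spectrum. It would point to a dark sector that couples to photons, or to operators beyond quark bilinears.

We have not improved the limits on individual Wilson coefficients at masses where $B\to K^{(*)}\not\!\!E$ is open, and the scalar current $\bar sb$ remains untested in the gap. In a specific model, $B_s$ mixing or collider searches may be stronger than Table III. Those constraints depend on short-distance physics, whereas Eq. (11) involves only the dark states actually produced in the decay. At a future $Z$ factory, the same inclusive search would improve all three terms of Eq. (11) at once.

## References

[1] C. Bird, P. Jackson, R. Kowalewski and M. Pospelov, Phys. Rev. Lett. **93**, 201803 (2004).

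[2] A. Badin and A. A. Petrov, Phys. Rev. D **82**, 034005 (2010), arXiv:1005.1277.

[3] J. F. Kamenik and C. Smith, JHEP **03**, 090 (2012), arXiv:1111.6402.

[4] X.-G. He, X.-D. Ma and G. Valencia, JHEP **03**, 037 (2023), arXiv:2209.05223.

[5] P. D. Bolton, S. Fajfer, J. F. Kamenik and M. Novoa-Brunet, arXiv:2403.13887.

[6] J. P. Lees *et al.* (BaBar), Phys. Rev. D **86**, 051105 (2012).

[7] Y. Ku *et al.* (Belle), arXiv:2004.03826.

[8] G. Alonso-Álvarez and M. Escudero Abenza, arXiv:2310.13043.

[9] R. Barate *et al.* (ALEPH), Eur. Phys. J. C **19**, 213 (2001).

[10] Y. Grossman, Z. Ligeti and E. Nardi, Phys. Rev. D **55**, 2768 (1997).

[11] B. Grinstein and J. Martin Camalich, Phys. Rev. Lett. **116**, 141801 (2016); A. Khodjamirian, T. Mannel and A. A. Petrov, JHEP **11**, 142 (2015).

[12] R. Contino, K. Max and R. K. Mishra, arXiv:2012.08537.

[13] R. Frezzotti *et al.*, arXiv:2402.03262.

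[14] A. Bharucha, D. M. Straub and R. Zwicky, arXiv:1503.05534. We use the combined sum-rule and lattice fit for $K^*$, and the sum-rule fit for $\rho$.

[15] P. Ball and R. Zwicky, Phys. Rev. D **71**, 014015 (2005).

[16] G. Burdman, T. Goldman and D. Wyler, Phys. Rev. D **51**, 111 (1995).

[17] B. Colquhoun *et al.* (HPQCD), Phys. Rev. D **91**, 114509 (2015).

[18] B. Bhattacharya, C. M. Grant and A. A. Petrov, arXiv:1809.04606.

[19] OPAL Collaboration, Z. Phys. C **74**, 413 (1997); DELPHI Collaboration, Z. Phys. C **68**, 353 (1995).

[20] G. Hiller and R. Zwicky, arXiv:1312.1923.

[21] J. Grygier *et al.* (Belle), Phys. Rev. D **96**, 091101 (2017).

[22] I. Adachi *et al.* (Belle II), Phys. Rev. D **109**, 112006 (2024).
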